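\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{A non-singular universe with massive quantum fields at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed Robertson-Walker universes that solve the semiclassical Einstein equations exactly and for all times. The source is a massive conformally coupled scalar field together with massless fields at finite temperature, and the $R^2$ coupling is renormalized to zero. Particle creation and its back-reaction are included without approximation. The solutions are smooth, their states are Hadamard, and they are geodesically complete with bounded curvature. They pass through a bounce and approach a self-consistent de Sitter universe in both directions of time. The main step is a bound on the created energy and pressure that is uniform over the whole history. The construction works whenever $Gm^3$, multiplied by a thermal factor, is small compared with the lowest curvature scale of the history. It covers a bounce supported by quantum vacuum energy alone, a bounce supported by a cosmological constant and, with a prescribed classical component, histories containing radiation and matter eras.
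\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Friedmann universe filled with ordinary matter and radiation begins in a singularity, and under the classical energy conditions this is not an accident of its symmetry \cite{HP}. The hot big bang model therefore cannot describe its own beginning. Quantum fields need not obey those conditions, and it has long been asked whether their vacuum energy can replace the singularity by a state of minimum radius.

One line of work represents the vacuum by a decaying cosmological term. \"Ozer and Taha \cite{OT} obtained a non-singular closed model in this way, and Chen and Wu \cite{CW} studied the law $\Lambda\propto a^{-2}$. Altaie and Al-Ahmad \cite{AA} connected such a model with the back-reaction of massless thermal fields in the static Einstein universe. Their universe starts from a finite radius, expands forever and creates energy continuously. However, its vacuum energy is fixed by imposing the critical density, rather than computed in the expanding spacetime. The adiabatic behaviour of the fields is argued for but not proved, no mechanism of creation is given, and the present deceleration parameter comes out close to $1/2$.

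A second line of work starts from the semiclassical equations
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,\langle T_{\mu\nu}\rangle_{\rm ren}. \label{sce}
\end{equation}
For conformally invariant fields these reduce to an ordinary differential equation. Bounces are then well known \cite{Star,And}, and have recently been analysed with the full renormalization freedom by Kontou and Meda \cite{KM}. Such fields create no particles. For a massive field the source depends on the entire history of the scale factor, and much less is known. Bounces were found numerically by Parker and Fulling \cite{PF} and by Gao, Anderson and Link \cite{GAL}. The latter also found that the created particles can turn a bounce into a collapse. Finster and Hainzl \cite{FH} proved the existence of bouncing solutions for Dirac matter in a coherent Hartree-Fock ansatz.

The rigorous results for a massive scalar field with its renormalized stress tensor are of three kinds. First, there are existence theorems in flat Robertson-Walker spacetimes \cite{Pin,PS,GS,MPS}. Pinamonti and Siemssen \cite{PS} continue their solutions as long as no singularity forms, in states that are in general not Hadamard. Gottschalk and Siemssen \cite{GS} obtain smooth solutions, which are maximal or global for vacuum-like states but local for thermal-like states. Second, there are static \cite{San} and de Sitter \cite{GRS} solutions. Third, there are linear analyses around Minkowski \cite{Gal} and de Sitter \cite{Busch} space. The approach to de Sitter space has also been studied on a fixed background \cite{Attr}, perturbatively \cite{PRV}, and with an approximate form of $\langle\phi^2\rangle$ \cite{DFP}. As far as we know, none of this work proves that a dynamical universe containing a massive thermal field is free of singularities, or proves its convergence to de Sitter space in the full nonlinear problem.

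In this paper we prove both statements for a class of closed universes. The adiabatic picture of \cite{AA} becomes a theorem with an error bound, and the creation of energy follows from the field equations. We use $\hbar=c=k_B=1$.

\section{The static Einstein universe}

Write the closed metric as $ds^2=a^2(-d\eta^2+d\Sigma^2)$, where $d\Sigma^2$ is the metric of the unit three-sphere. A prime denotes $d/d\eta$ and a dot denotes $d/dt$, with $dt=a\,d\eta$. For a conformally coupled field $\phi=\chi/a$ of mass $m>0$, the harmonics of order $n=1,2,\dots$ have degeneracy $n^2$ and obey
\begin{equation}
\chi_n''+\omega_n^2\chi_n=0,\qquad \omega_n^2=n^2+m^2a^2 .
\end{equation}
The physical momentum and energy are $p=n/a$ and $\Omega=\omega_n/a=(p^2+m^2)^{1/2}$. We often omit the index $n$.

We consider homogeneous and isotropic Gaussian states with zero mean. They are described by $Q=\langle\chi_n^2\rangle$ and $P=\langle\chi_n'^2\rangle$, which satisfy
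\begin{equation}
Q''=2(P-\omega^2Q),\qquad P'=-\omega^2Q',\qquad 4PQ-Q'^2=(1+2f_n)^2 . \label{mom}
\end{equation}
The occupation numbers $f_n\ge0$ are constants of the motion. We assume that they decrease faster than any power of $n$, and we put $\Theta=\sup_n(1+2f_n)$.

In the Einstein universe of radius $a_0$ the stationary states have $Q=(1+2f_n)/2\omega$ and $P=\omega^2Q$. The thermal state at temperature $T$ is the case
\begin{equation}
f_n=\frac{1}{e^{\Omega_n/T}-1},\qquad \Theta=\coth\frac{(m^2+a_0^{-2})^{1/2}}{2T}. \label{planck}
\end{equation}
If the radius is changed with the $f_n$ held fixed, the energy density of the quanta and their contribution to $\langle\phi^2\rangle$ are
\begin{equation}
\rho_f=\frac{1}{2\pi^2a}\sum_np^2\Omega f_n,\qquad F_f=\frac{1}{2\pi^2a}\sum_n\frac{p^2f_n}{\Omega}.
\end{equation}
They obey $a\partial_a\rho_f=m^2F_f-4\rho_f$, which lies between $-4\rho_f$ and $-3\rho_f$.

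Apart from local curvature terms, given in the next section, the vacuum contributes
\begin{equation}
W=\frac{1}{4\pi^2a^4}\sum_nn^2\left[\omega_n-n-\frac{m^2a^2}{2n}+\frac{m^4a^4}{8n^3}\right]-\frac{m^4}{64\pi^2}\left[\frac12+2\gamma+\ln\frac{m^2a^2}{4}\right],
\end{equation}
where $\gamma$ is Euler's constant. With $\zeta=m^2a^2$, the Abel-Plana formula gives
\begin{equation}
a^4W=\frac{1}{2\pi^2}\int_{\sqrt\zeta}^\infty\frac{s^2\sqrt{s^2-\zeta}}{e^{2\pi s}-1}\,ds-\frac{1}{480\pi^2}+\frac{\zeta}{96\pi^2}.
\end{equation}
The integral is the familiar Casimir energy \cite{Ford}. Put $\varphi(s)=s/(e^{2\pi s}-1)$, whose integral over $(0,\infty)$ is $1/24$. Then
\begin{equation}
\frac{d(a^4W)}{d\zeta}=\frac{1}{4\pi^2}\int_0^\infty\left[\varphi(s)-\varphi\big(\sqrt{s^2+\zeta}\big)\right]ds .
\end{equation}
Since $\varphi$ is decreasing and convex, this derivative is increasing and concave in $\zeta$. Both it and $a^4W$ vanish at $\zeta=0$. Therefore $a^4W\le\zeta\,d(a^4W)/d\zeta\le2a^4W$, and
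\begin{equation}
0\le W\le\frac{m^2}{96\pi^2a^2},\qquad -2W\le a\partial_aW\le0 . \label{Wb}
\end{equation}

\section{A time-dependent vacuum energy}

Now let $a$ depend on time, and define
\begin{equation}
H=\frac{\dot a}{a},\qquad X=H^2+\frac1{a^2},\qquad D=2\Big(\dot H-\frac{1}{a^2}\Big),
\end{equation}
so that $\dot X=HD$. The renormalized energy density of the massive field is known \cite{AP,AE}; see also Eqs.~(2.10)--(2.14) of \cite{GAL}. In our notation it reads
\begin{equation}
\rho=\rho_p+W+\frac{X^2+I}{960\pi^2}-\frac{m^2X}{96\pi^2},\qquad
\rho_p=\frac{1}{4\pi^2a^4}\sum_nn^2\,(P+\omega^2Q-\omega). \label{rho}
\end{equation}
Here $I=2H\ddot H+6H^2\dot H-\dot H^2-2H^2/a^2+1/a^4$ is proportional to the energy density derived from an $R^2$ term in the action. From (\ref{mom}),
\begin{equation}
\dot\rho_p=H\,(m^2F-4\rho_p),\qquad F=\frac{1}{2\pi^2a^2}\sum_nn^2\Big(Q-\frac{1}{2\omega}\Big). \label{F}
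\end{equation}
The termwise differentiation is justified by the uniform convergence proved in Sec.~\ref{early}.

We add one or more free conformally invariant fields in thermal states. They contribute multiples of $X^2$, $I$ and $a^{-4}$ \cite{BD}, and the coefficient of $a^{-4}$ takes any positive value as their temperature varies. The total coefficient of $I$ is a free renormalization constant. We set it to zero, as in \cite{Wald,PS}. We also allow a conserved classical component with a prescribed smooth density $\rho_{\rm cl}(a)$. It may be zero, or it may represent dust and a decaying cosmological term.

Put
\begin{equation}
\frac1\kappa=\frac{3}{8\pi G}+\frac{m^2}{96\pi^2},\qquad \lambda=\frac{\kappa\Lambda}{8\pi G},\qquad \beta=\frac{\kappa b}{960\pi^2},
\end{equation}
where $b$ counts $1$ for each scalar, $11$ for each Dirac field and $62$ for each vector field. The energy component of (\ref{sce}) is then
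\begin{equation}
\Psi(X)\equiv X-\beta X^2=\lambda+\frac{r}{a^4}+\kappa\,(W+\rho_{\rm cl}+\rho_p), \label{E}
\end{equation}
where $r>0$ measures the massless radiation. By conservation of the stress tensor, the trace of (\ref{sce}) is
\begin{equation}
4\Psi(X)+(1-2\beta X)D=4\lambda+\kappa\left[(4+a\partial_a)(W+\rho_{\rm cl})+m^2F\right]. \label{T}
\end{equation}
This equation does not contain $r$. When it holds, $a^4$ times the difference of the two sides of (\ref{E}) is constant, so (\ref{E}) need be imposed at one instant only. By a \emph{solution} we mean a smooth $a>0$ and a Hadamard state that satisfy (\ref{mom}), (\ref{E}) and (\ref{T}).

To follow the creation of particles we use variables of the kind introduced by Zel'dovich and Starobinsky \cite{ZS},
\begin{equation}
(1+2f_n)\,z=\omega Q+\frac P\omega,\qquad (1+2f_n)\,w=\omega Q-\frac P\omega+iQ' .
\end{equation}
They satisfy $z^2-|w|^2=1$ and
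\begin{equation}
\dot z=g\,{\rm Re}\,w,\qquad \dot w=gz-2i\Omega w,\qquad g=\frac{m^2H}{\Omega^2}=\frac{d}{dt}\ln\frac\Omega p . \label{zw}
\end{equation}
We have $\rho_p=\rho_f+\rho_{\rm cr}$ and $F=F_f+F_{\rm cr}$, where the created parts are
\begin{align}
\rho_{\rm cr}&=\frac{1}{4\pi^2a}\sum_n(1+2f_n)\,p^2\Omega\,(z-1),\nonumber\\
F_{\rm cr}&=\frac{1}{4\pi^2a}\sum_n(1+2f_n)\,\frac{p^2}{\Omega}\,(z-1+{\rm Re}\,w). \label{cr}
\end{align}

Two inequalities follow from (\ref{zw}). The first is
\begin{equation}
\frac{d}{dt}(z+|w|)\le|g|\,(z+|w|). \label{in1}
\end{equation}
For the second, put $u=g/2\Omega=m^2H/2\Omega^3$ and $\hat w=w+iuz$. Then
\begin{equation}
\frac{d\hat w}{dt}=-2i\Omega\hat w+i\,(\dot uz+ug\,{\rm Re}\,w),\qquad |\dot u|+|ug|\le\frac{m^2}{2\Omega^3}\,(|\dot H|+3H^2).
\end{equation}
The term $-2i\Omega\hat w$ does not change $|\hat w|$, and $|w|\le z$. Hence for $t\ge t_1$,
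\begin{equation}
|w(t)|\le\big(|w|+|u|z\big)(t_1)+\big(|u|z\big)(t)+\int_{t_1}^t\frac{m^2z}{2\Omega^3}\,(|\dot H|+3H^2)\,ds . \label{in2}
\end{equation}

\section{The model}

Fix a radius $a_0$, occupation numbers $f_n$ such as (\ref{planck}), and a constant $r_0>0$. Neglecting creation would replace (\ref{E}) by the algebraic equation
\begin{equation}
\Psi(\bar X)=U(a)\equiv\lambda+\frac{r_0}{a^4}+\kappa\,(W+\rho_{\rm cl}+\rho_f). \label{ad}
\end{equation}
We call a smooth root $\bar X(a)$, defined for $a\ge a_0$, an \emph{adiabatic history}. Put $N=\ln(a/a_0)$, $\bar H^2=\bar X-a^{-2}$ and $\bar D=d\bar X/dN$. We call the history \emph{regular}, with constants $A\ge1$ and $h>0$, if
\begin{align}
&\bar X(a_0)=a_0^{-2}, &&\bar H^2\ge A^{-1}\bar X\min(1,N), \label{R1}\\
&|1-2\beta\bar X|\ge A^{-1}, &&\beta\bar X\le A, \label{R2}\\
&|\bar D|\le A\bar X, &&\tilde a^4\bar X(\tilde a)\le A\,a^4\bar X(a)\quad\text{for }\tilde a\le a, \label{R3}\\
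&\bar X\ge h^2, &&U(a)\to U_\infty\quad\text{as }a\to\infty . \label{R4}
\end{align}
These conditions say that the history bounces at $a_0$ and does not recollapse, that it avoids the critical value $1/2\beta$, that its total density falls no faster than radiation, and that it ends in vacuum domination. The ratio of the largest to the smallest curvature is unrestricted. Examples are given in Sec.~\ref{ex}.

\medskip\noindent\textbf{Theorem.} \emph{For every $A\ge1$ there are constants $\varepsilon_0>0$ and $C$, depending only on $A$, such that the following holds for every regular history with}
\begin{equation}
\varepsilon\equiv\kappa\Theta m^3/h\le\varepsilon_0 . \label{eps}
\end{equation}

\emph{(a) There is a solution near $t=0$ with occupation numbers $f_n$ and with}
\begin{equation}
a(0)=a_0,\qquad \dot a(0)=0,\qquad |w_n(0)|\le\frac{m^2}{2a_0p^2\Omega}\bigg|_{t=0}. \label{data}
\end{equation}
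\emph{It can be chosen with $\sup_nn^3|w_n(0)|$ and $|r-r_0|$ arbitrarily small. Its state at $t=0$ is then arbitrarily close to the stationary state of the Einstein universe.}

\emph{(b) Every solution with occupation numbers $f_n$ and data (\ref{data}) extends uniquely to $-\infty<t<\infty$. It contracts for $t<0$ and expands for $t>0$, has bounded curvature, and is geodesically complete. At all times}
\begin{equation}
|H^2-\bar H^2|\le C\varepsilon\bar H^2,\qquad \rho_{\rm cr}+m^2|F_{\rm cr}|\le C\Theta m^3\bar X^{1/2}. \label{main}
\end{equation}

\emph{(c) As $t\to\pm\infty$ we have $H\to\pm H_*$ and $\rho_{\rm cr}\to\rho_*(H_*)>0$, where}
\begin{gather}
H_*^2-\beta H_*^4=U_\infty+\kappa\rho_*(H_*), \label{dS}\\
\rho_*(H)=\frac{m^4}{64\pi^2}\left[\psi\Big(\frac32+\nu\Big)+\psi\Big(\frac32-\nu\Big)-\ln\frac{m^2}{H^2}\right],\qquad \nu^2=\frac14-\frac{m^2}{H^2}, \label{rhostar}
\end{gather}
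\emph{and $\psi$ is the digamma function.}

\medskip
The next three subsections prove the three parts in order.

\subsection{The very early universe}\label{early}

A Hadamard state cannot be specified without knowing the metric to all orders, while the metric is itself determined by the state. We overcome this with the deformation argument of Fulling, Narcowich and Wald \cite{FNW}, in the spirit of the construction of initial data in \cite{GS}. As in \cite{Pin,PS}, the trace equation is solved by contraction.

We use two published facts. The ground state of the Einstein universe is Hadamard \cite{FNW}, and the Hadamard property is preserved by evolution on a smooth globally hyperbolic spacetime \cite{FSW}. Two Hadamard two-point functions differ by a smooth function. Consequently a state of our type is Hadamard exactly when its data $Q,Q',P$ differ from those of a given one by rapidly decreasing sequences.

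\emph{The mode sum.} On an interval $[\eta_1,\eta_2]$ write $\omega^2=k^2+v(\eta)$, where $k^2=n^2+V_0$, $V_0>0$ and $v(\eta_1)=0$. Eq.~(\ref{mom}) gives
\begin{equation}
Q'''+4(k^2+v)Q'+2v'Q=0 . \label{third}
\end{equation}
Fix data at $\eta_1$ that differ from the ground state data $(Q,Q',Q'')=(1/2k,0,0)$ by rapidly decreasing sequences, and define
\begin{equation}
S[v]=\sum_nn^2\left(Q-\frac1{2k}+\frac{v}{4k^3}\right).
\end{equation}
We claim that $S$ is a holomorphic map from the space of complex $C^1$ functions with $v(\eta_1)=0$ into $C^0$, and that it is bounded on bounded sets.

For ground state data, (\ref{third}) is equivalent to
\begin{equation}
Q'(\eta)=-\int_{\eta_1}^\eta\frac{\sin2k(\eta-s)}{2k}\,(4vQ'+2v'Q)\,ds,\qquad Q=\frac1{2k}+\int_{\eta_1}^\eta Q'\,ds . \label{volt}
\end{equation}
The Neumann series shows that each $Q$ is an entire function of $v$. Gronwall's inequality gives $|Q|+|Q'|=O(n^{-1})$. Substituting this back gives $Q'=O(n^{-2})$ and $Q-1/2k=O(n^{-2})$. Integrating (\ref{volt}) once and using $k-n=O(n^{-1})$, we obtain
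\begin{equation}
n^2\left(Q-\frac1{2k}+\frac{v}{4k^3}\right)=\frac1{4n}\int_{\eta_1}^\eta\cos\big(2n(\eta-s)\big)\,v'(s)\,ds+O(n^{-2}).
\end{equation}
The errors are uniform when $\|v\|_{C^1}$ and $\eta_2-\eta_1$ are bounded. By Bessel's inequality the integrals are square summable in $n$, with a uniform bound. By the Schwarz inequality the terms with $n>M$ therefore sum to $O(M^{-1/2})$.

The rapidly decreasing part of the data contributes a rapidly convergent series, by the same Gronwall estimate. Thus $S$ is a limit of entire maps, uniformly on bounded sets, which proves the claim. By Cauchy's estimates $S$ is smooth, and Lipschitz on bounded sets. Moreover $S[v](\eta)$ depends on $v$ only up to the time $\eta$.

\emph{Smoothness.} Suppose that $v$ is of class $C^{j+1}$ and vanishes near $\eta_1$. The map $\tau\mapsto v(\cdot+\tau)$ is then of class $C^j$ with values in $C^1$ on a slightly shorter interval. For ground state data we have
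\begin{equation}
S[v](\eta+\tau)=S[v(\cdot+\tau)](\eta),
\end{equation}
so $S[v]$ is of class $C^j$. The rapidly decreasing part is also of class $C^j$, as one sees by differentiating (\ref{third}).

The difference
\begin{equation}
2\pi^2a^2F-S=\sum_nn^2\left(\frac1{2k}-\frac{v}{4k^3}-\frac{1}{2\sqrt{k^2+v}}\right)
\end{equation}
is a smooth function of the value of $v$. Wherever $2\beta X\ne1$, Eq.~(\ref{T}) therefore has the form
\begin{equation}
a''=\mathcal G\big(a,a',v,S[v]\big) \label{ode}
\end{equation}
with $\mathcal G$ smooth. If $a\in C^{j+1}$ then $S[v]\in C^j$, and hence $a\in C^{j+2}$. Every $C^2$ solution of (\ref{ode}) is thus smooth.

\emph{Continuation.} Suppose that a solution is given for $\eta<\eta_2<\infty$, and that $a$, $1/a$, $a'$ and $1/|1-2\beta X|$ remain bounded as $\eta\to\eta_2$. Modify $a$ smoothly at earlier times so that it is initially constant, and evolve the state back to that static region. Since the state is Hadamard, its data there are of the type considered above.

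Now $S[v]$ is bounded, so $a''$ is bounded and $a$ extends to $\eta_2$ as a $C^2$ function. On a further interval of length $\tau$, the twice integrated form of (\ref{ode}) is a map of a ball in $C^1$ with Lipschitz constant $O(\tau)$. For small $\tau$ it preserves the ball and has a unique fixed point. The extension is smooth, its state is Hadamard, and it satisfies (\ref{E}). Hence a solution continues uniquely as long as those four quantities stay bounded.

\emph{The initial state.} Choose a smooth function $0\le\theta\le1$ with $\theta(s)=0$ for $s\le-3/4$ and $\theta(s)=1$ for $s\ge-1/2$. For a trial scale factor on $[-\delta,\delta]$ with $a(0)=a_0$ and $a'(0)=0$, put
\begin{equation}
V_0=m^2a_0^2,\qquad v(\eta)=m^2\,\theta(\eta/\delta)\,(a^2-a_0^2).
\end{equation}
At $\eta=-\delta$ take the stationary state with occupation numbers $f_n$.

Since $|a-a_0|\le\delta\|a'\|_\infty$, the map from $a'\in C^0$ to $v\in C^1$ is Lipschitz on bounded sets, uniformly in $\delta$. By (\ref{R1}) and (\ref{R2}), $2\beta X\neq1$ on a small fixed ball $\|a'\|_\infty\le\text{const}$. For small $\delta$ the map $a'\mapsto\int_0^\eta\mathcal G\,d\eta$ is a contraction of this ball. Its fixed point is smooth, and $a''$ is bounded uniformly in $\delta$. On $(-\delta/2,\delta)$ we have $\theta=1$, so there we have solved the true equation (\ref{T}) in a Hadamard state.

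Because $a-a_0=O(\delta^2)$ and $a'=O(\delta)$, we have $v'=O(\delta)$ and $v''=O(1)$. Apply (\ref{in1}) and (\ref{in2}) to the auxiliary scale factor $(a_0^2+v/m^2)^{1/2}$ on $[-\delta,0]$. Its Hubble rate vanishes at both ends and has a bounded derivative, and $w=0$ initially. It follows that $w_n(0)=O(\delta n^{-3})$, which implies (\ref{data}) for small $\delta$.

Finally we impose (\ref{E}) at $t=0$. By (\ref{ad}) and (\ref{R1}) it reads
\begin{equation}
r=r_0-\kappa a_0^4\,\rho_{\rm cr}(0). \label{r}
\end{equation}
Since $z-1\le|w|^2/2$, we have $\rho_{\rm cr}(0)=O(\delta^2)$. Thus $r>0$ for small $\delta$, and (\ref{r}) fixes the temperature of the massless fields. This proves (a).

\subsection{Radiation and matter}\label{global}

We now show that the created matter never overturns the history. Time reversal replaces $w$ by its complex conjugate and preserves (\ref{data}), so it is enough to consider $t\ge0$. From here on $C$ denotes constants that depend only on $A$.

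Eq.~(\ref{r}) holds for every solution with data (\ref{data}). Subtracting the adiabatic equations from (\ref{E}) and (\ref{T}) gives
\begin{align}
(X-\bar X)\left[1-\beta(X+\bar X)\right]&=\kappa\left[\rho_{\rm cr}-\rho_{\rm cr}(0)\,e^{-4N}\right], \label{d1}\\
(1-2\beta X)(D-\bar D)&=\kappa\left[m^2F_{\rm cr}-4\rho_{\rm cr}+4\rho_{\rm cr}(0)\,e^{-4N}\right]+2\beta(X-\bar X)\bar D. \label{d2}
\end{align}
Put $c=e^{-A}/4A^2$. Suppose that on some interval $[0,t_1]$ we have $H>0$ for $t>0$, and
\begin{equation}
|X-\bar X|\le c\bar X,\qquad |D-\bar D|\le c\bar X. \label{boot}
\end{equation}
We shall show that these bounds then hold with $C\varepsilon$ in place of $c$.

\emph{The geometry.} The difference $X-\bar X$ vanishes at $N=0$, and its derivative with respect to $N$ is $D-\bar D$. By (\ref{R3}), $\bar X$ changes by at most a factor $e^A$ on $0\le N\le1$. Hence, using (\ref{R1}),
\begin{equation}
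|H^2-\bar H^2|=|X-\bar X|\le c\,e^A\bar X\min(1,N)\le c\,Ae^A\bar H^2\le\tfrac14\bar H^2. \label{geo}
\end{equation}
It follows that
\begin{equation}
|\dot H|+3H^2\le C\bar X,\qquad dt\le\frac{C\,dN}{\sqrt{\bar X\min(1,N)}}. \label{geo2}
\end{equation}
By (\ref{R2}), the factors multiplying $X-\bar X$ and $D-\bar D$ on the left of (\ref{d1}) and (\ref{d2}) have modulus at least $1/2A$.

\emph{A single mode.} At $t=0$ we have $a_0p=n\ge1$, so (\ref{data}) gives $|w|\le m^2/2p\Omega=\sinh\ln(\Omega/p)$. This means that $z+|w|\le\Omega/p$ initially. By (\ref{zw}) and (\ref{in1}) the inequality persists:
\begin{equation}
z+|w|\le\frac\Omega p . \label{crude}
\end{equation}
Writing $z=\cosh d$ and $|w|=\sinh d$, we deduce
\begin{equation}
z-1=|w|\tanh\frac d2\le|w|\,\frac{\Omega-p}{\Omega+p}\le\frac{m^2}{\Omega^2}\,|w| . \label{z1}
\end{equation}

Next we insert (\ref{crude}) and (\ref{geo2}) into (\ref{in2}), starting from $t=0$. Let $p$, $\Omega$ and $\bar X$ refer to the final time $t$. At an earlier time when the radius was $a/q$, with $q\ge1$, the momentum was $qp$ and, by (\ref{R3}), $\bar X^{1/2}$ was at most $A^{1/2}q^2\bar X^{1/2}$. The integral in (\ref{in2}) is therefore at most
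\begin{equation}
Cm^2\bar X^{1/2}\int_0^N\frac{K(q)\,d\tilde N}{\sqrt{\min(1,\tilde N)}},\qquad K(q)=\frac{q}{p\,(q^2p^2+m^2)},\qquad q=e^{N-\tilde N}.
\end{equation}
The function $K$ satisfies
\begin{equation}
\sup_{q\ge1}K\le\frac{1}{p^2\Omega},\qquad \int_1^\infty K\,\frac{dq}{q}\le\frac2p\int_1^\infty\frac{dq}{(qp+m)^2}\le\frac{2}{p^2\Omega}.
\end{equation}
We use the first bound for $\tilde N\le1$ and the second for $\tilde N\ge1$.

The remaining terms of (\ref{in2}) are of the same size. Indeed $u(0)=0$ and $|u|z\le m^2H/2p\Omega^2$ at time $t$. Also, (\ref{data}) and (\ref{R3}) give $|w(0)|\le A^{1/2}m^2\bar X^{1/2}/2p^2\Omega$. We conclude that
\begin{equation}
|w|\le C\,\frac{m^2\bar X^{1/2}}{p^2\Omega}. \label{key}
\end{equation}
This holds for every mode, whether or not it has evolved adiabatically, and however long the expansion has lasted.

\emph{The sum over modes.} We have
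\begin{equation}
\frac1a\sum_{n\ge1}\frac1{\Omega^2}\le\int_0^\infty\frac{dp}{p^2+m^2}=\frac{\pi}{2m},
\end{equation}
and $|z-1+{\rm Re}\,w|\le2|w|$. Substituting (\ref{z1}) and (\ref{key}) in (\ref{cr}), we obtain
\begin{equation}
\rho_{\rm cr}+m^2|F_{\rm cr}|\le C\Theta m^3\bar X^{1/2}\le C\varepsilon\bar X/\kappa . \label{sum}
\end{equation}
The term $\rho_{\rm cr}(0)e^{-4N}$ obeys the same bound, because $a_0^{-1}e^{-4N}\le a^{-1}\le\bar X^{1/2}$. Eq.~(\ref{d1}), followed by (\ref{d2}), now gives
\begin{equation}
|X-\bar X|+|D-\bar D|\le C\varepsilon\bar X . \label{impr}
\end{equation}

\emph{The whole history.} Choose $\varepsilon_0$ so that $C\varepsilon_0<c/2$. At $t=0$ we have $X=\bar X$, and (\ref{crude}) and (\ref{key}) hold by (\ref{data}). So (\ref{impr}) holds at $t=0$. Condition (\ref{R1}) implies $2+\bar D/\bar X\ge1/A$ at $a_0$, and therefore
\begin{equation}
\dot H(0)=\bar X+\tfrac12D\ge\tfrac12(A^{-1}-c)\,\bar X>0 .
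\end{equation}
Thus the suppositions (\ref{boot}) and $H>0$ are true on a short interval. They cannot cease to hold, because (\ref{impr}) improves (\ref{boot}) strictly and (\ref{geo}) keeps $H$ positive.

On any finite interval of $t$ we now have $a\ge a_0$, $H^2\le2A/\beta$ and $|1-2\beta X|\ge1/2A$. By the continuation criterion the solution exists for all $t$. Repeating (\ref{geo}) with (\ref{impr}) in place of (\ref{boot}) gives the first inequality in (\ref{main}), and the second is (\ref{sum}).

The curvature is determined by $X$ and $\dot H+H^2$, which are bounded. Along a geodesic with affine parameter $s$ and conserved momentum $J$, the speed on the unit sphere is $J/a^2$, and $(dt/ds)^2=J^2/a^2+\text{const}$. Both are bounded, since $a\ge a_0$. The geodesic therefore stays in a compact part of the tangent bundle for finite $s$, and is complete. This proves (b).

\subsection{Period of continuous creation}

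By (\ref{R2}) and (\ref{R4}), $\bar X$ tends to a limit $X_\infty\ge h^2$. We compare the true modes with those of de Sitter space.

For a constant Hubble rate $H_*>0$ the coefficient $g$ is integrable as $t\to-\infty$. Eq.~(\ref{zw}) then has a unique solution $(z_*,w_*)$, regarded as a function of $p$, that tends to $(1,0)$ as $p\to\infty$. This is the Bunch-Davies vacuum. Starting (\ref{in1}) and (\ref{in2}) from $t=-\infty$ gives
\begin{equation}
z_*+|w_*|\le\frac\Omega p,\qquad |w_*|\le C\,\frac{m^2H_*}{p\,\Omega^2}. \label{wstar}
\end{equation}
Define
\begin{equation}
\rho_*(H_*)=\frac1{4\pi^2}\int_0^\infty p^2\Omega\,(z_*-1)\,dp .
\end{equation}
By (\ref{z1}) and (\ref{wstar}), $0<\rho_*\le Cm^3H_*$.

The known Bunch-Davies energy density \cite{BuD,BD} is the expression (\ref{rhostar}) plus $H_*^4/960\pi^2-m^2H_*^2/96\pi^2$. Comparison with the spatially flat form of (\ref{rho}), in which $W=I=0$ here, shows that $\rho_*$ is given by (\ref{rhostar}). In particular it is continuous in $H_*$.

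On the interval $|X-X_\infty|\le cX_\infty$ we have $|d\Psi/dX|\ge1/2A$ and $\kappa\rho_*\le C\varepsilon X_\infty$. For small $\varepsilon_0$, the intermediate value theorem gives a root $H_*$ of (\ref{dS}) with $H_*^2$ in this interval. Put
\begin{equation}
L=\limsup_{t\to\infty}|H-H_*| .
\end{equation}
We shall show that $L\le C\varepsilon L$.

Take $L_1>L$. Choose $t_1$ so large that for $t\ge t_1$ we have $H_*/2\le H\le2H_*$, $|\dot H|\le CH_*^2$ and $|H-H_*|\le L_1$. Fix a physical momentum $p>0$, and at time $t$ consider the mode $n=\lceil pa(t)\rceil$. As $t\to\infty$ we have $n\to\infty$. Thus $f_n\to0$, and by (\ref{key}) and (\ref{wstar}) both $w$ and $w_*$, evaluated for this mode at time $t_1$, tend to zero. Eq.~(\ref{in2}), started at $t_1$, gives
\begin{equation}
\limsup_{t\to\infty}|w|\le C\,\frac{m^2H_*}{p\,\Omega^2}. \label{wlate}
\end{equation}

Let $\Delta=(z-z_*,\,w-w_*)$, with the Euclidean norm, where the starred functions are evaluated at the current momentum of the mode. With $N$ as the time variable, (\ref{zw}) becomes
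\begin{equation}
\frac{dz}{dN}=\frac{m^2}{\Omega^2}\,{\rm Re}\,w,\qquad \frac{dw}{dN}=\frac{m^2}{\Omega^2}\,z-\frac{2i\Omega}{H}\,w .
\end{equation}
The starred functions obey the same equations with $H_*$ in place of $H$. Subtracting,
\begin{equation}
\frac{d|\Delta|}{dN}\le\frac{m^2}{\Omega^2}\,|\Delta|+2\Omega\left|\frac1H-\frac1{H_*}\right||w_*| .
\end{equation}
Since $m^2/\Omega^2=d\ln(\Omega/p)/dN$, this and (\ref{wstar}) give
\begin{equation}
\frac{d}{dN}\left(\frac p\Omega\,|\Delta|\right)\le C\,\frac{L_1}{H_*}\,\frac{d}{dN}\ln\frac\Omega p .
\end{equation}
We integrate from $t_1$, let $t\to\infty$, and then let $L_1\to L$. The result is
\begin{equation}
\limsup_{t\to\infty}|\Delta|\le C\,\frac{L}{H_*}\,\frac\Omega p\,\ln\frac\Omega p . \label{Delta}
\end{equation}

The energy is quadratic in $w$ for small $w$. More precisely, $z^2-|w|^2=1$ gives $|z-z_*|\le\frac12(|w|+|w_*|)\,|\Delta|$. Write the sum (\ref{cr}) for $\rho_{\rm cr}$ as an integral over $p$, with $n=\lceil pa\rceil$. By (\ref{z1}) and (\ref{key}) its integrand is dominated by $C\Theta m^4H_*/\Omega^2$, which is integrable. The reverse Fatou lemma, with (\ref{wstar}), (\ref{wlate}) and (\ref{Delta}), yields
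\begin{equation}
\limsup_{t\to\infty}|\rho_{\rm cr}-\rho_*|\le Cm^2L\int_0^\infty\ln\frac\Omega p\,dp=\frac\pi2\,Cm^3L . \label{lip}
\end{equation}

Finally, subtracting (\ref{dS}) from (\ref{E}) gives
\begin{equation}
\Psi(H^2)-\Psi(H_*^2)=\kappa\,(\rho_{\rm cr}-\rho_*)+o(1).
\end{equation}
At late times the left side has modulus at least $H_*|H-H_*|/2A$. Hence $H_*L\le C\kappa m^3L$, that is, $L\le C\varepsilon L$. For small $\varepsilon_0$ this forces $L=0$, and (\ref{lip}) then gives $\rho_{\rm cr}\to\rho_*$. This proves (c), and completes the proof of the theorem.

\subsection{Particular histories}\label{ex}

First take $\rho_{\rm cl}=0$, and write $U=\lambda+\sigma$. From Sec.~II we have $\sigma>0$, $-4\sigma\le a\partial_a\sigma\le0$ and $\sigma\to0$. Also $\bar D=a\partial_a\sigma/(1-2\beta\bar X)$. The first condition in (\ref{R1}) determines $r_0$, which is positive when
\begin{equation}
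\Psi(a_0^{-2})>\lambda+\kappa\,(W+\rho_f)(a_0). \label{pos}
\end{equation}

\emph{A bounce due to the quantum vacuum alone.} Let $\Lambda=0$ and $\beta<a_0^2<2\beta$. Then $\Psi(a_0^{-2})>0$, so by (\ref{Wb}) the inequality (\ref{pos}) holds for sufficiently small $m$ and $T$. On the upper root of (\ref{ad}), $\bar X$ increases from $a_0^{-2}$ to $1/\beta$. Since $\sigma\le1/4\beta\le\bar X/2$,
\begin{equation}
a^2\bar X\ge e^{2N},\qquad 2\beta\bar X-1\ge\frac{2\beta}{a_0^2}-1,\qquad 0\le\bar D\le\frac{2\bar X}{2\beta/a_0^2-1}.
\end{equation}
The history is regular, with $h=1/a_0$ and with $A$ depending only on $a_0^2/\beta$. The theorem therefore gives complete universes that contain nothing but free quantum fields. Their minimum radius is of order $(bG/360\pi)^{1/2}$. They are massive, thermal counterparts of the anomaly-driven solution of \cite{Star}.

\emph{A bounce due to a cosmological constant.} Let $\lambda>0$ and $a_0^2>\max(2\beta,1/2\lambda)$, and assume (\ref{pos}). On the lower root, $\bar X$ decreases from $a_0^{-2}$ and stays above $\lambda$, while $1-2\beta\bar X\ge1-2\beta/a_0^2$. Using $\sigma=\Psi(\bar X)-\lambda$, we find
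\begin{equation}
2\ge2+\frac{\bar D}{\bar X}\ge\frac{2\,(2\lambda-\bar X)}{\bar X\,(1-2\beta\bar X)}\ge2\,(2\lambda a_0^2-1)>0 .
\end{equation}
The history is regular with $h^2=\lambda$. The curvature can be far below the Planck scale, and the thermal energy at the bounce can be comparable to the vacuum energy. This is the setting studied numerically in \cite{GAL}.

\emph{A hot history.} With a classical component, any regular $\bar X$ can be prescribed, and (\ref{ad}) then defines $\rho_{\rm cl}$. The early law of \cite{AA} is $\bar X=3/2a^2-a_0^2/2a^4$, for which
\begin{equation}
\frac{\bar H^2}{\bar X}=\frac{1-e^{-2N}}{3-e^{-2N}},\qquad -2\le\frac{\bar D}{\bar X}\le-1 .
\end{equation}
It satisfies (\ref{R1}) and (\ref{R3}), and it satisfies (\ref{R2}) if $a_0^2>2\beta$. It may be continued through radiation and matter eras in any way that preserves these conditions, and a final vacuum era supplies (\ref{R4}).

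A closed-form example, of the kind found in running vacuum models \cite{LBS}, is
\begin{equation}
\bar X=h^2+\frac{B_r+B_ma}{a^4+a_1^4},\qquad B_r,B_m>0 .
\end{equation}
Here $a^4\bar X$ increases and $|\bar D|\le4\bar X$. Suppose that $\bar X(a_0)=a_0^{-2}$, $a_1\ge e^2a_0$, $\beta\bar X\le1/4$, and $a^2\bar X\ge2$ for $N\ge1$. For $N\le1$ we then have $\bar D/\bar X\ge-4e^{-4}$, so that $a^2\bar X\ge e^N$. The history is thus regular with an absolute constant $A$. For suitable parameters it passes through a bounce, inflation, radiation, dust and a final acceleration. If $h$ is the observed vacuum Hubble rate, about $10^{-33}$ eV, then $\varepsilon\approx\Theta\,(m/30\,\text{MeV})^3$. The condition (\ref{eps}) therefore allows $m\gg h$.

\section{Discussion}

We have obtained non-singular closed universes as exact solutions of the semiclassical equations, with a massive field at finite temperature. The thermal energy, the Casimir energy and the trace anomaly enter at full strength. Only the created part of the stress tensor has to be small, and this smallness is proved rather than assumed.

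The estimate (\ref{main}) is a quantitative form of the adiabatic assumption made in \cite{AA}. It also shows that the proper time and the conformal time elapsed since the bounce agree with their adiabatic values up to a factor $1+O(\varepsilon)$. If light crosses the whole sphere in the adiabatic history with this margin to spare, as it does during a long coasting stage of the type in \cite{AA}, then it does so in the exact solution. The resolution of the horizon problem in such models therefore survives back-reaction.

The mechanism of continuous creation is the excitation of the massive modes described by (\ref{zw}). At late times the created energy $2\pi^2a^3\rho_{\rm cr}$ grows in proportion to the volume, with the coefficient (\ref{rhostar}). The quantity $\rho_{\rm cr}$ includes vacuum polarization as well as real quanta, and for $m\gg H_*$ the polarization dominates. The limit $H\to H_*$ does not depend on this division. It is a nonlinear no-hair statement for the coupled system, since all the solutions in part (b) end with the same expansion rate.

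The result has definite limits. The geometry is exactly homogeneous and isotropic, the coupling is conformal, and we have not evaluated $\varepsilon_0$ numerically. The $R^2$ coupling has been set to zero. A nonzero value can destabilize the upper root \cite{Star}, which in any case lies at the edge of the semiclassical regime. The data are given at the bounce, so the theorem does not say that an arbitrary contracting state bounces, and the collapses found in \cite{GAL} indicate that this is false. Finally, the two purely quantum examples have no radiation-dominated era. In the hot history the exit from the early vacuum stage is put in through $\rho_{\rm cl}$, and we have not derived that exit from the quantum fields.

\end{document}
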